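\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}
\def\Ass{\operatorname{Ass}}
\def\D{\mathsf{D}}
\def\E{\mathbb{E}}
\def\e{\mathrm{E}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\gr{\operatorname{gr}}
\def\H{\mathrm{H}}
\def\hh{\mathcal{H}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\le{\leqslant}
\def\LL{\mathbf{L}}
\def\m{\mathfrak{m}}
\def\Mod{\operatorname{\mathsf{Mod}}}
\def\n{\mathfrak{n}}
\def\NN{\mathbb{N}}
\def\p{\mathfrak{p}}
\def\Spec{\operatorname{Spec}}
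\def\SS{\mathbf{S}}
\def\supp{\operatorname{supp}}
\def\Tor{\operatorname{Tor}}
\def\WW{\mathbf{W}}
\def\X{\mathcal{X}}
\begin{document}
\title{Higher wide subcategories, injective resolutions and supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a commutative noetherian ring. Matsui and Takahashi classified the $n$-wide subcategories of $\Mod R$ which are closed under direct sums and under taking the terms of minimal injective resolutions. They asked whether the last condition can be dropped. We answer this for every $n$: it can be dropped over all $R$ if and only if $n\le4$. Thus, for $n\le4$, all the $n$-wide subcategories closed under direct sums are classified by the $n$-coherent subsets of $\Spec R$. For $n\ge5$ we give a counterexample over an artinian local ring. Over a regular ring containing a field, the condition can be dropped for all $n$.
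\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be a commutative noetherian ring. Several kinds of subcategories attached to $R$ are known to be determined by their supports in $\Spec R$. This was proved by Gabriel \cite{Gab} for localizing subcategories of $\Mod R$, by Neeman \cite{Nee} for localizing subcategories of $\D(\Mod R)$, and by Krause \cite{Kra} for wide subcategories of $\Mod R$ closed under direct sums. Takahashi \cite{Tak} reached arbitrary subsets of $\Spec R$ by imposing a condition on minimal injective resolutions. Recently, Zhao \cite{Zha} classified the wide subcategories of finitely presented modules over a commutative coherent ring.

An {\em $n$-wide subcategory}, introduced in \cite{MNTTY}, is an extension-closed subcategory containing the kernel and the cokernel at the two ends of each exact sequence of $n+1$ of its objects. Matsui and Takahashi \cite{MT} unified the above theorems over noetherian rings by classifying the $n$-wide subcategories which are closed under direct sums and are {\em $\E$-closed}, that is, contain the terms of the minimal injective resolutions of their objects. For $n\le1$ the last hypothesis is automatic by \cite[Lemma 3.5]{Kra}. They ask in \cite[Question 4.12]{MT} whether it is automatic for larger $n$. To our knowledge, this has remained open for every $n\ge2$.

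We determine exactly for which $n$ the hypothesis can be removed. The terms in the following theorem are recalled in Section 2.

\begin{thm}[Theorems \ref{four}, \ref{five}, \ref{regular} and Corollary \ref{class}]\label{main}
For a commutative noetherian ring $R$ and $n\in\NN\cup\{\infty\}$, put
\begin{align*}
\WW_n&=\{\text{$n$-wide $\oplus$-closed subcategories of $\Mod R$}\},\\
\SS_n&=\{\text{$n$-coherent subsets of $\Spec R$}\},\\
\LL_n&=\{\text{$n$-uniform localizing subcategories of $\D(\Mod R)$}\}.
\end{align*}
\begin{enumerate}[\rm(1)]
\item
Every member of $\WW_4$ is $\E$-closed. Hence there is a commutative diagram
$$
\xymatrix@R1.5pc{
\WW_4\ar[d]^\cong&\WW_3\ar[l]\ar[d]^\cong&\WW_2\ar[l]\ar[d]^\cong&\WW_1\ar[l]\ar[d]^\cong&\WW_0\ar[l]\ar[d]^\cong\\
\SS_4&\SS_3\ar[l]&\SS_2\ar[l]&\SS_1\ar[l]&\SS_0\ar[l]\\
\LL_4\ar[u]_\cong&\LL_3\ar[l]\ar[u]_\cong&\LL_2\ar[l]\ar[u]_\cong&\LL_1\ar[l]\ar[u]_\cong&\LL_0\ar[l]\ar[u]_\cong
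}
$$
of inclusions and of bijections given by $\supp$. Under these bijections, the $\Pi$-closed subcategories correspond to the generalization-closed subsets.
\item
The number $4$ is best possible. Over every field there is a local algebra $R$ of length $28$ with a $\Pi$-closed member of $\WW_5$ which is not $\E$-closed. For this ring, $\supp$ is not injective on $\WW_n$ for any $5\le n\le\infty$.
\item
If $R$ is regular and contains a field, then every member of $\WW_\infty$ is $\E$-closed, and the diagram in {\rm(1)} extends to all $n\in\NN\cup\{\infty\}$.
\end{enumerate}
\end{thm}

The two lower rows of the diagram are due to \cite{MT}, and the bijections $\WW_0\to\SS_0$ and $\WW_1\to\SS_1$ are those of Gabriel and Krause. The new content is the classification of $\WW_2$, $\WW_3$ and $\WW_4$, together with (2) and (3). As in \cite[Lemma 3.5]{Kra}, we prove (1) by showing that the subcategory contains the residue fields of its support. Since kernels and cokernels of arbitrary maps are no longer available, this requires the construction of long exact sequences inside the subcategory.

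The paper is arranged as follows. Section 2 collects definitions and reduces the problem to local rings. Section 3 proves (1). In Section 4 we construct a graded module and compute some of its endomorphisms and self-extensions, and in Section 5 we use it to prove (2). Section 6 proves (3).

\section{Preliminaries}

This section fixes the terminology and states what we use from \cite{MT}.

\begin{conv}
Rings are commutative and noetherian. Subcategories are full, contain $0$ and are closed under isomorphisms. The words {\em $\oplus$-closed} and {\em $\Pi$-closed} mean closed under direct sums and direct products, respectively. We write $\e_R(X)$ for the injective hull of an $R$-module $X$, and $\E^i(X)$ for the $i$th term of its minimal injective resolution. A finite sequence of maps is called exact if it is exact at its inner terms.
\end{conv}

\begin{dfn}
Let $n\in\NN$.
\begin{enumerate}[(1)]
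\item
A subcategory $\X$ of $\Mod R$ is {\em $n$-wide} if it is closed under extensions and $K,C\in\X$ for each exact sequence $0\to K\to X^0\to\cdots\to X^n\to C\to0$ with all $X^i\in\X$. It is {\em $\infty$-wide} if it is closed under extensions and contains each module having a left or a right resolution by objects of $\X$. It is {\em $\E$-closed} if $\E^i(X)\in\X$ for all $X\in\X$ and $i\ge0$.
\item
The {\em support} $\supp X$ of a module or complex $X$ is the set of primes $\p$ with $\kappa(\p)\otimes_R^{\mathbf L}X\ne0$, where $\kappa(\p)$ is the residue field at $\p$. For a subcategory we put $\supp\X=\bigcup_{X\in\X}\supp X$.
\item
A subset $\Phi$ of $\Spec R$ is {\em $n$-coherent} if $\Ass C\subseteq\Phi$ for each exact sequence $I_n\to\cdots\to I_0\to C\to0$ with $I_i$ injective and $\Ass I_i\subseteq\Phi$.
\item
A localizing (that is, triangulated and $\oplus$-closed) subcategory $\mathcal L$ of $\D(\Mod R)$ is {\em $n$-uniform} if it contains $\mathrm Z^iX$ and $X^i/\mathrm B^iX$ whenever $X\in\mathcal L$, $\H^jX=0$ for $0<|j-i|<n$, and $X^j\in\mathcal L$ for $|j-i|\le n$.
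\end{enumerate}
For $n=\infty$, every subset is $n$-coherent and every localizing subcategory is $n$-uniform; see \cite[Corollaries 4.9 and 5.6]{MT}.
\end{dfn}

\begin{thm}[{\cite[Theorem 1.1]{MT}}]\label{mt}
Let $n\in\NN\cup\{\infty\}$. Taking supports gives bijections from the set of $\E$-closed members of $\WW_n$, and from $\LL_n$, onto $\SS_n$. In both cases the $\Pi$-closed subcategories correspond to the generalization-closed subsets.
\end{thm}

\begin{rem}\label{basic}
Let $\X$ be an $n$-wide $\oplus$-closed subcategory of $\Mod R$, where $n\in\NN\cup\{\infty\}$.
\begin{enumerate}[(1)]
\item
By \cite[Remark 3.2]{MT}, $\X$ is $n'$-wide for $n\le n'\le\infty$, and is closed under direct summands, kernels of epimorphisms and cokernels of monomorphisms. It is also closed under unions of chains $X_1\subseteq X_2\subseteq\cdots$, since such a union is the cokernel of a monomorphism $\bigoplus X_i\to\bigoplus X_i$.
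\item
If $X\in\X$ and $P$ is flat, then $P\otimes_RX\in\X$. Indeed, tensoring a free resolution of $P$ with $X$ resolves $P\otimes_RX$ by direct sums of copies of $X$.
\item
For an $R$-algebra $S$, let $\X_S$ consist of the $S$-modules which belong to $\X$ as $R$-modules. This is an $n$-wide $\oplus$-closed subcategory of $\Mod S$.
\end{enumerate}
\end{rem}

We also use the standard fact that $\p\in\supp X$ if and only if $\Ext^i_{R_\p}(\kappa(\p),X_\p)\ne0$ for some $i$, and that each $\E^i(X)$ is a direct sum of modules $\e_R(R/\p)$ with $\p\in\supp X$; see \cite[Remark 2.6]{MT}.

\begin{lem}\label{red}
Let $\X$ be an $\infty$-wide $\oplus$-closed subcategory of $\Mod R$. For $\p\in\supp\X$, denote by $(S,\n,k)$ the completion of $R_\p$.
\begin{enumerate}[\rm(1)]
\item
There are $A,B\in\X_S$ with $k\otimes_SA\ne0$ and $\Hom_S(k,B)\ne0$.
\item
If $\X_S$ contains $k$ or $\e_S(k)$ for each $\p\in\supp\X$, then $\X$ is $\E$-closed.
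\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $X_0\in\X$ with $\p\in\supp X_0$. Then $X=S\otimes_RX_0$ lies in $\X_S$. By flat base change, $\Tor_i^S(k,X)\ne0$ and $\Ext^j_S(k,X)\ne0$ for some $i,j$. Let $f_1,\dots,f_d$ generate $\n$.

If $k\otimes_SX=0$, these elements give an exact sequence $0\to X'\to X^{\oplus d}\to X\to0$, and $X'\in\X_S$. The surjection induces zero on $\Tor^S(k,-)$, so $\Tor^S_{i-1}(k,X')\ne0$. Induction on $i$ produces $A$. If $\Hom_S(k,X)=0$, the same elements give an exact sequence $0\to X\to X^{\oplus d}\to X''\to0$ with $X''\in\X_S$ and $\Ext_S^{j-1}(k,X'')\ne0$. Induction on $j$ produces $B$.

(2) The module $\e_S(k)\cong\e_R(R/\p)$ is the union of a countable chain of $S$-modules of finite length. So in either case $\e_R(R/\p)\in\X$ for all $\p\in\supp\X$, and the assertion follows.
\end{proof}

\section{Classification of $4$-wide $\oplus$-closed subcategories of $\Mod R$}

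The goal of this section is Theorem \ref{main}(1). Infinite direct sums allow us to identify the top of a module with its socle, which yields an exact sequence of four terms. The next lemma gains a fifth term by means of an extension. The device is known as a butterfly between two-term complexes; see \cite{Noo}.

\begin{lem}\label{butterfly}
Let $(R,\m,k)$ be a local ring. Let $X$ be an $R$-module with $\Tor_1^R(k,X)\cong\Hom_R(k,X)$ and $k\otimes_RX\cong\Ext^1_R(k,X)$. Then there are a module $Z$ and exact sequences
$$
0\to X\to Z\to X\to0,\qquad 0\to\m\otimes_RX\to Z\to\Hom_R(\m,X)\to0.
$$
\end{lem}

\begin{proof}
Consider the complexes $C=(\m\otimes X\to X)$ and $D=(X\to\Hom(\m,X))$, both in cohomological degrees $-1,0$. Using a free resolution of $k$, we see that $C\cong\tau^{\ge-1}(k\otimes^{\mathbf L}X)$ and $D\cong(\tau^{\le1}\mathbf R\!\Hom(k,X))[1]$. Both $k\otimes^{\mathbf L}X$ and $\mathbf R\!\Hom(k,X)$ are represented by complexes of $k$-vector spaces. Hence, in $\D(\Mod R)$,
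$$
C\cong\Tor_1(k,X)[1]\oplus(k\otimes X)\cong\Hom(k,X)[1]\oplus\Ext^1(k,X)\cong D.
$$
The natural morphisms $X\to C$ and $D\to X[1]$ have cones $(\m\otimes X)[1]$ and $\Hom(\m,X)[1]$. The composite $X\to C\cong D\to X[1]$ is the class of an extension $0\to X\to Z\to X\to0$, so its cone is $Z[1]$. The octahedral axiom gives an exact triangle $\m\otimes X\to Z\to\Hom(\m,X)\to(\m\otimes X)[1]$, and this is the second sequence.
\end{proof}

\begin{thm}\label{four}
Every $4$-wide $\oplus$-closed subcategory $\X$ of $\Mod R$ is $\E$-closed.
\end{thm}

\begin{proof}
By Lemma \ref{red} it is enough to prove the following: if $(R,\m,k)$ is local and $\X$ contains modules $A,B$ with $k\otimes A\ne0\ne\Hom(k,B)$, then $k\in\X$.

Let $X$ be the direct sum of $\lambda$ copies of $A\oplus B$, where $\lambda$ is an infinite cardinal. Put $T_i=\Tor_i(k,X)$ and $T^i=\Ext^i(k,X)$. For $\lambda$ large, each of $T_0,T_1,T^0,T^1$ is either zero or of dimension $\lambda$. In particular $T_0\cong T^0\ne0$. Since $k$ is a summand of $T_0$, it suffices to show $T_0\in\X$.

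Note that if $X^0\to\cdots\to X^4$ is exact with terms in $\X$, then the images of all four maps lie in $\X$. Indeed, the kernel of the first map does, and $\X$ is closed under cokernels of monomorphisms.

Let $\cdots\to F_2\to F_1\to R$ be the minimal free resolution of $k$, and let $\phi$ be the composite $X\twoheadrightarrow T_0\cong T^0\hookrightarrow X$. If $T_1=0$ or $T^1=0$, then respectively the first or the second of the sequences
\begin{gather*}
F_2\otimes X\to F_1\otimes X\to X\xrightarrow{\phi}X\to\Hom(F_1,X),\\
F_1\otimes X\to X\xrightarrow{\phi}X\to\Hom(F_1,X)\to\Hom(F_2,X)
\end{gather*}
is exact. Hence $T_0$, the image of $\phi$, is in $\X$.

In the remaining case the four spaces are isomorphic, and Lemma \ref{butterfly} applies. The module $Z$ lies in $\X$ by the first sequence of the lemma. The second one gives an exact sequence
$$
F_2\otimes X\to F_1\otimes X\to Z\to\Hom(F_1,X)\to\Hom(F_2,X)
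$$
whose second map has image $\m\otimes X$. Thus $\m\otimes X\in\X$. As $T_1\cong T_0$, we can splice copies of
$$
0\to T_1\to\m\otimes X\to X\to T_0\to0
$$
to obtain a left resolution of $T_0$ by objects of $\X$. Therefore $T_0\in\X$.
\end{proof}

Since $\WW_n\subseteq\WW_4$ for $n\le4$, Theorems \ref{mt} and \ref{four} yield the classification.

\begin{cor}\label{class}
For $n\le4$, taking supports gives bijections $\WW_n\to\SS_n\gets\LL_n$, under which the $\Pi$-closed subcategories correspond to the generalization-closed subsets.
\end{cor}

\section{Basic properties of a module of Loewy length three}

We now prepare the counterexample. Its shape was suggested by Courter's maximal commutative matrix algebra \cite{Cou}, which also acts on a module with three layers. No result of \cite{Cou} is used.

\begin{nota}\label{ring}
Let $k$ be a field, and let $i,j,l$ range over $\{1,2\}$. Let $M=M_0\oplus M_1\oplus M_2$ be the graded vector space with bases
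$$
M_0:\ e,\ a_i,\ b_{ij};\qquad M_1:\ c,\ p_i,\ q_j,\ g_{ij},\ h_{ij};\qquad M_2:\ r_{ij},\ s_j,\ t,
$$
where $b_{12}=b_{21}$ and $r_{12}=r_{21}$. The dimensions are $6,13,6$. Define twelve operators of degree one, called the {\em variables}, by
$$
\begin{array}{lllll}
x_i:&e\mapsto p_i,&a_i\mapsto c,&p_l\mapsto r_{il},&g_{il}\mapsto s_l,\\
y_j:&a_l\mapsto g_{lj},&b_{jl}\mapsto q_l,&c\mapsto s_j,&q_j\mapsto t,\\
w_{ij}:&e\mapsto g_{ij},&p_i\mapsto s_j,&h_{ij}\mapsto t,\\
u_{ij}:&e\mapsto h_{ij},&a_i\mapsto q_j,&g_{ij}\mapsto t.
\end{array}
$$
Here $l=1,2$, and the basis vectors not listed are sent to zero. Write $[z,z']$ for the operator sending the basis vector $z$ to $z'$ and the other basis vectors to zero. In either order of the factors, we have
\begin{equation}\label{prod}
\begin{array}{lll}
x_ix_l=[e,r_{il}],&y_jy_l=[b_{jl},t],&x_iy_j=[a_i,s_j],\\
x_iw_{ij}=[e,s_j],&y_ju_{ij}=[a_i,t],&u_{ij}w_{ij}=[e,t],
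\end{array}
\end{equation}
and every other product of two variables is zero. So the variables generate a commutative graded subalgebra $R=k\oplus V\oplus R_2$ of $\operatorname{End}_k(M)$. The variables form a basis of $V$, and the fifteen operators in \eqref{prod} form a basis of $R_2$. Thus $R$ is local of length $28$, and its maximal ideal $\m$ satisfies $\m^3=0$.

Let $Y,W,U\subseteq V$ be spanned by the $y_j$, the $w_{ij}$ and the $u_{ij}$, respectively. We abbreviate spans of basis vectors of $M$ by omitting indices, as in $\langle p,g,h\rangle$. This notation is kept until the end of Section 5.
\end{nota}

\begin{rem}\label{ker}
The following can be read off from the definition.
\begin{enumerate}[(1)]
\item
$M_1=VM_0$ and $M_2=VM_1$. Moreover, $Re=\langle e,p,g,h\rangle\oplus M_2$, and the annihilator of $e$ is the ideal $(Y)$.
\item
The subspace of $M_0$ killed by $Y$ is $\langle e\rangle$.
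\item
The subspaces of $M_1$ killed by $Y$, by $W$, by $Y+W$ and by $Y+W+U$ are $\langle p,g,h\rangle$, $\langle c,q,g\rangle$, $\langle g\rangle$ and $0$, respectively.
\item
In particular, no nonzero element of $M_0$ or $M_1$ is killed by $V$.
\end{enumerate}
\end{rem}

\begin{lem}\label{hom}
Every $R$-endomorphism of $M$ of degree zero (resp.\ one) is multiplication by an element of $k$ (resp.\ $V$).
\end{lem}

\begin{proof}
Let $f$ have degree zero. Since $Yf(e)=0$, we may subtract a scalar and assume $f(e)=0$. Then $f(M_2)=0$, and Remark \ref{ker}(4) gives $f(M_1)=0$ and then $f(M_0)=0$.

Let $f$ have degree one. Then $f(e)\in\langle p,g,h\rangle=Ve$, so we may again assume $f(e)=0$. As $Wa_i=0$ and $Ya_i\subseteq Re$, the element $f(a_i)$ is killed by $Y+W$ and lies in $\langle g\rangle$. The relations $x_2a_1=x_1a_2=0$ and $x_1a_1=x_2a_2$ force $f(a_i)=\gamma_1g_{i1}+\gamma_2g_{i2}$, with $\gamma_1,\gamma_2\in k$ independent of $i$. After subtracting $\gamma_1y_1+\gamma_2y_2$, the map $f$ kills $e,a_1,a_2$, and hence $M_1$. So $Vf(M_0)=0$, and $f=0$.
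\end{proof}

\begin{lem}\label{ideal}
Let $I$ be one of the ideals $(Y)$, $(Y,W)$ and $\m$. Every $R$-homomorphism $\varphi:I\to M$ of degree zero is multiplication by an element of $M_0$.
\end{lem}

\begin{proof}
Let $I=(Y)$. Since $WY=0$, we can write $\varphi(y_j)=\mu_jc+\sum_l\beta_{jl}q_l+\sum_{i,l}\gamma^j_{il}g_{il}$. The equality $y_1\varphi(y_2)=y_2\varphi(y_1)$ gives $\mu_1=\mu_2=0$ and $\beta_{12}=\beta_{21}$. We have $u_{il}\varphi(y_j)=\gamma_{il}^jt$. So the relations $u_{il}y_j=0$ for $l\ne j$ and $u_{i1}y_1=u_{i2}y_2$ show that $\gamma^j_{il}=0$ for $l\ne j$ and that $\gamma_i:=\gamma^j_{ij}$ is independent of $j$. Hence $\varphi$ is multiplication by $\gamma_1a_1+\gamma_2a_2+\beta_{11}b_{11}+\beta_{12}b_{12}+\beta_{22}b_{22}$.

Let $I=(Y,W)$. By the first case we may assume $\varphi(Y)=0$. As $(Y+W)W=0$, we have $\varphi(w_{ij})\in\langle g\rangle$. The product $u_{i'j'}w_{ij}$ is zero for $(i',j')\ne(i,j)$, and $u_{ij}w_{ij}$ is independent of $(i,j)$. Hence $\varphi(w_{ij})=\gamma g_{ij}$ for a single $\gamma\in k$, and $\varphi$ is multiplication by $\gamma e$.

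Let $I=\m$. By the second case we may assume $\varphi(Y+W)=0$. Let $v$ be one of the $x_i$ or the $u_{ij}$. Then $(Y+W)\varphi(v)=v\varphi(Y+W)=0$, and $U\varphi(v)=0$ because $Uv=0$. Thus $\varphi(v)=0$ by Remark \ref{ker}(3).
\end{proof}

\begin{prop}\label{rigid}
Every exact sequence $0\to M\to L\xrightarrow{\pi}M\to0$ of graded $R$-modules, with maps of degree zero, splits.
\end{prop}

\begin{proof}
We build a graded section $\sigma$ of $\pi$ on larger and larger submodules, using the following observation. Suppose that $\sigma$ is defined on a graded submodule $M'$, that $I$ is as in Lemma \ref{ideal}, and that $z\in M_0$ satisfies $Iz\subseteq M'$. Then $z$ has a lift $\tilde z\in L_0$ with $v\tilde z=\sigma(vz)$ for all $v\in I$. Indeed, for any lift $\tilde z$, the map $v\mapsto v\tilde z-\sigma(vz)$ is a homomorphism $I\to\Ker\pi\cong M$, and the lemma tells us how to correct $\tilde z$.

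First take $M'=0$, $I=(Y)$ and $z=e$. Since $Re\cong R/(Y)$, we obtain $\sigma$ on $Re$.

Next take $M'=Re$, $I=(Y,W)$ and $z=a_i$. We claim that $a_i\mapsto\tilde a_i$ extends $\sigma$ to $M''=Re+Ra_1+Ra_2$. Given a homogeneous relation $z_0+f_1a_1+f_2a_2=0$ with $z_0\in Re$ and $f_i\in R$, we must show that
$$
\rho=\sigma(z_0)+f_1\tilde a_1+f_2\tilde a_2\in\Ker\pi
$$
is zero. In degree zero the relation is trivial. In degree one, for $v\in Y+W+U$ we have $vf_i\in I$ by \eqref{prod}. So $v\rho=\sigma(vz_0+vf_1a_1+vf_2a_2)=0$, and $\rho=0$ by Remark \ref{ker}(3). In particular, $x_2\tilde a_1=x_1\tilde a_2=0$ and $x_1\tilde a_1=x_2\tilde a_2$. It follows that each $x_jx_l$ kills $\tilde a_1$ and $\tilde a_2$; it also kills $a_1$ and $a_2$. As $R_2$ is spanned by $I\cap R_2$ and the $x_jx_l$, we get $f\tilde a_i=\sigma(fa_i)$ for all $f\in R_2$. This settles degree two.

Finally, $M=M''\oplus\langle b\rangle$ as vector spaces, and $\m M\subseteq M''$. Taking $M'=M''$, $I=\m$ and $z=b_{11},b_{12},b_{22}$ extends $\sigma$ to $M$.
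\end{proof}

\begin{rem}\label{sums}
Let $N,N'$ be $k$-vector spaces of any dimension. As $M$ is finitely generated, Lemma \ref{hom} and Proposition \ref{rigid} imply the following. The $R$-homomorphisms $N\otimes_kM\to N'\otimes_kM$ of degree zero (resp.\ one) are the elements of $\Hom_k(N,N')$ (resp.\ $\Hom_k(N,N')\otimes_kV$). Every graded extension of $N\otimes_kM$ by $N'\otimes_kM$ splits.
\end{rem}

\section{Construction of a $5$-wide subcategory which is not $\E$-closed}

In this section we prove Theorem \ref{main}(2). Unadorned tensor products are taken over $k$.

\begin{nota}
For an $R$-module $X$, we regard $\gr X=\bigoplus_{d=0}^2\m^dX/\m^{d+1}X$ as a graded module over $\gr R=R$. Let $\X$ be the subcategory of $\Mod R$ consisting of the modules $X$ such that $\gr X\cong N\otimes M$, as graded modules, for some vector space $N$.
\end{nota}

\begin{lem}\label{thick}
\begin{enumerate}[\rm(1)]
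\item
The subcategory $\X$ is closed under direct sums, direct products, extensions, cokernels of monomorphisms and kernels of epimorphisms.
\item
Let $X'\to X\xrightarrow{f}X''$ be a complex in $\X$. If $\gr X'\to\gr X\to\gr X''$ is exact, then $\Ker f\in\X$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\gr$ commutes with direct sums and products, and so does $-\otimes M$. This gives the first two properties.

Let $X\in\X$. Applying Remark \ref{ker}(4) to leading forms, we get $\m^dX=(0:_X\m^{3-d})$. If $X$ is a submodule of any $R$-module $Z$, then $X\cap\m^dZ$ is killed by $\m^{3-d}$, and so equals $\m^dX$. Therefore
$$
0\to\gr X\to\gr Z\to\gr(Z/X)\to0
$$
is exact. By Remark \ref{sums}, we have $Z\in\X$ if and only if $Z/X\in\X$.

Now let $f:X\to X''$ be a map in $\X$ with kernel $K$, and put $K_d=K\cap\m^dX$. Then $\bigoplus_dK_d/K_{d+1}$ is a submodule of $\Ker(\gr f)$. Equality holds if $f$ is surjective, since then $f(\m^{d+1}X)=\m^{d+1}X''$. It also holds in the situation of (2), since the submodule contains the image of $\gr X'$. By Remark \ref{sums}, $\Ker(\gr f)$ is of the form $N\otimes M$, and so is generated in degree zero. In both cases it follows that $K_d=\m^dK$ and $K\in\X$.
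\end{proof}

To study exact sequences in $\X$ we pass to their linear parts. We view these as modules over an exterior algebra, as in the Bernstein--Gel'fand--Gel'fand correspondence; see \cite{EFS}.

\begin{dfn}
A {\em linear complex} is a graded vector space $N=\bigoplus_iN^i$ with an operator $\theta_v$ of degree one for each variable $v$, such that $\partial=\sum_v\theta_v\otimes v$ has square zero on $N\otimes M$. We put $\xi_i=\theta_{x_i}$ and $\eta_j=\theta_{y_j}$. We denote by $\hh^i(N)$ the homology at the middle of
$$
N^{i-1}\otimes M_0\xrightarrow{\partial}N^i\otimes M_1\xrightarrow{\partial}N^{i+1}\otimes M_2.
$$
\end{dfn}

\begin{rem}\label{ext}
The functor $\hh^i$ is half exact. The ten operators in the first row of \eqref{prod} are distinct members of our basis of $R_2$, and they occur in no other product of variables. So $\partial^2=0$ implies that $\xi_1,\xi_2,\eta_1,\eta_2$ anticommute and have square zero.
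\end{rem}

The next lemma depends on the special position of $c$: it is reached only by $x_1,x_2$, and is moved only by $y_1,y_2$.

\begin{lem}\label{key}
Let $N$ be a linear complex with $\hh^i(N)=0$ for $1\le i\le4$.
\begin{enumerate}[\rm(1)]
\item
One has $N^2=\xi_1\xi_2N^0$ and $\eta_1N^2=\eta_2N^2=0$.
\item
The map $\partial:N^1\otimes M_1\to N^2\otimes M_2$ is surjective.
\item
If $\partial:N^1\otimes M_0\to N^2\otimes M_1$ is injective, then $N^2=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Lambda$ be the exterior algebra on $\epsilon_{x_1},\epsilon_{x_2},\epsilon_{y_1},\epsilon_{y_2}$, let $\omega$ be their product in this order, and put $\epsilon_v=0$ for the other variables $v$. Give $N'=\Lambda\otimes N$ the total grading and the operators
$$
\theta_v'(\lambda\otimes\alpha)=\epsilon_v\lambda\otimes\alpha+(-1)^{\deg\lambda}\lambda\otimes\theta_v\alpha.
$$
Then $N'$ is a linear complex, since $N'\otimes M$ is the tensor product over $R$ of the Koszul complex on $x_1,x_2,y_1,y_2$ with $N\otimes M$. The quotient $N''=N'/(\Lambda^4\otimes N)$ has a filtration with factors $\Lambda^d\otimes N$ for $0\le d\le3$, and
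$$
\hh^4(\Lambda^d\otimes N)=\Lambda^d\otimes\hh^{4-d}(N)=0.
$$
Hence $\hh^4(N'')=0$.

Let $\alpha\in N^2$, and put $z=\eta_1'\eta_2'(1\otimes\alpha)\in(N')^4$. By Remark \ref{ext}, $z$ is killed by $\eta_1'$ and $\eta_2'$. All the variables other than $y_1,y_2$ kill $c$, so $z\otimes c$ is a cycle. Its image in $N''\otimes M$ is therefore a boundary. In the table of Notation \ref{ring}, the vector $c$ appears as a value only in $x_1a_1$ and $x_2a_2$. Comparing the coefficients of $c$, we obtain
$$
z=\xi_1'z_1+\xi_2'z_2+\omega\otimes\alpha_0\qquad\text{with }z_1,z_2\in(N')^3\text{ and }\alpha_0\in N^0.
$$
Applying $\xi_1'\xi_2'$ gives
$$
\xi_1'\xi_2'\eta_1'\eta_2'(1\otimes\alpha)=\omega\otimes\xi_1\xi_2\alpha_0.
$$
The component in $\Lambda^4\otimes N$ says that $\alpha=\xi_1\xi_2\alpha_0$. In the component in $\Lambda^3\otimes N$, the monomial omitting $\epsilon_{y_j}$ has coefficient $\pm\eta_j\alpha$ on the left and $0$ on the right. Thus $\eta_j\alpha=0$.

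(2) Let $\alpha\in N^2$. By (1), the elements $\alpha\otimes c$ and $\alpha\otimes q_1$ are cycles, so they lie in $\partial(N^1\otimes M_0)$. Multiplying by the $y_j$, we see that $\alpha\otimes s_j$ and $\alpha\otimes t$ lie in $\partial(N^1\otimes M_1)$. Write $\alpha=\xi_1\xi_2\alpha_0$. Modulo $N^2\otimes\langle s\rangle$, we have
$$
\partial(\xi_2\alpha_0\otimes p_i)\equiv\alpha\otimes r_{1i},\qquad\partial(\xi_1\alpha_0\otimes p_2)\equiv-\alpha\otimes r_{22}.
$$
This proves the surjectivity.

(3) For $\beta\in N^1$ we have $\partial(\beta\otimes b_{11})=\eta_1\beta\otimes q_1$, so $\eta_1$ is injective on $N^1$. Let $\alpha_0\in N^0$. From $\eta_1^2=0$ we get $\eta_1\alpha_0=0$. Then $\eta_1\xi_2\alpha_0=-\xi_2\eta_1\alpha_0=0$, and so $\xi_2\alpha_0=0$. Now (1) gives $N^2=0$.
\end{proof}

\begin{prop}\label{strict}
Let $X^0\to X^1\to\cdots\to X^5$ be an exact sequence with terms in $\X$. Then $\gr X^1\to\gr X^2\to\gr X^3$ is exact.
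\end{prop}

\begin{proof}
Extend the sequence by zeros to a complex $X$. By Remark \ref{sums}, $\gr X$ is the tensor product of a complex of vector spaces with $M$. Let $N^i$ be the $i$th cohomology of that complex of vector spaces. We have to show that $N^2=0$.

The filtration $X\supseteq\m X\supseteq\m^2X\supseteq0$ gives a spectral sequence
$$
E_1^{l,i}=N^i\otimes M_l\quad(0\le l\le2),\qquad d_r:E_r^{l,i}\to E_r^{l+r,i+1}.
$$
Since $\H^iX=0$ for $1\le i\le4$, we have $E_\infty^{l,i}=0$ for these $i$. The differential $d_1$ is induced by the differential of $X$, and so commutes with the action of $V$. Thus it is an $R$-homomorphism $N^i\otimes M\to N^{i+1}\otimes M$ of degree one. By Remark \ref{sums}, $N$ is a linear complex with $\partial=d_1$.

The only other differentials which can be nonzero are $d_2:E_2^{0,i}\to E_2^{2,i+1}$. Hence $\hh^i(N)=E_2^{1,i}=E_\infty^{1,i}=0$ for $1\le i\le4$. Lemma \ref{key}(2) says that $E_2^{2,2}=0$, and so $E_2^{0,1}=E_\infty^{0,1}=0$. This means that $\partial$ is injective on $N^1\otimes M_0$. Lemma \ref{key}(3) now gives $N^2=0$.
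\end{proof}

\begin{thm}\label{five}
The subcategory $\X$ is $5$-wide, $\oplus$-closed and $\Pi$-closed, but it is not $\E$-closed. For each $5\le n\le\infty$, the subcategories $\X$ and $\Mod R$ are distinct members of $\WW_n$ with the same support.
\end{thm}

\begin{proof}
Let $0\to K\to X^0\to\cdots\to X^5\to C\to0$ be exact with $X^i\in\X$. Break it into short exact sequences $0\to Z^i\to X^i\to Z^{i+1}\to0$ with $Z^0=K$ and $Z^6=C$. Proposition \ref{strict} and Lemma \ref{thick}(2) show that $Z^2\in\X$. By Lemma \ref{thick}(1), all the $Z^i$ are then in $\X$. Together with the other closure properties in that lemma, this proves that $\X$ is $5$-wide, $\oplus$-closed and $\Pi$-closed.

The module $M$ belongs to $\X$, and every object of $\X$ of finite length has length divisible by $25$. The socle of $M$ is $M_2$, so $\E^0(M)\cong\e_R(k)^{\oplus6}$ has length $168$. Hence $\E^0(M)\notin\X$. Finally, $\supp\X=\{\m\}=\Spec R$.
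\end{proof}

\begin{rem}
By Theorem \ref{four}, the subcategory $\X$ is not $4$-wide. So the inclusion $\WW_4\subseteq\WW_5$ can be strict in Krull dimension zero, although every $\SS_n$ then consists of all the subsets of $\Spec R$.
\end{rem}

\section{A remark on regular rings}

The ring of Notation \ref{ring} is a quotient of a power series ring over a field. Over the power series ring itself there is no such example, because the variables can be translated infinitesimally. The argument below is modeled on the injectivity of $D$-modules supported at a point; see \cite{Lyu}.

\begin{thm}\label{regular}
Let $R$ be a regular ring containing a field. Then every $\infty$-wide $\oplus$-closed subcategory $\X$ of $\Mod R$ is $\E$-closed. Consequently, Corollary \ref{class} holds over $R$ for all $n\in\NN\cup\{\infty\}$.
\end{thm}

\begin{proof}
Let $\p\in\supp\X$, and let $S$ be the completion of $R_\p$. By Cohen's structure theorem, $S=k[[t_1,\dots,t_d]]$. By Lemma \ref{red}(1), some $B\in\X_S$ has a nonzero socle element $z$.

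Let $D$ be the injective hull of $k$ over $k[[s_1,\dots,s_d]]$, and put $D_r=(0:_D(s_1,\dots,s_d)^r)$. Then $B\otimes_kD=\bigcup_rB\otimes_kD_r$ is a module over $k[[t_1,\dots,t_d,s_1,\dots,s_d]]$. Regard it as an $S$-module through $t_i\mapsto t_i+s_i$. Each $B\otimes_k(D_{r+1}/D_r)$ is killed by the $s_i$, and so is a finite direct sum of copies of $B$ as an $S$-module. Hence $B\otimes_kD\in\X_S$ by Remark \ref{basic}(1).

On the submodule $kz\otimes_kD$, the element $t_i\in S$ acts as $s_i$. This submodule is therefore isomorphic to $\e_S(k)$, and being injective, it is a direct summand. Thus $\e_S(k)\in\X_S$, and $\X$ is $\E$-closed by Lemma \ref{red}(2). The last assertion follows from Theorem \ref{mt}.
\end{proof}

This completes the proof of Theorem \ref{main}. The last argument needs a coefficient field, and we leave the following open.

\begin{ques}
Does Theorem \ref{regular} hold for all regular rings of mixed characteristic?
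\end{ques}

\begin{thebibliography}{99}
\bibitem{Cou}
{\sc R. C. Courter}, The dimension of maximal commutative subalgebras of $K_n$, {\em Duke Math. J.} {\bf 32} (1965), 225--232.
\bibitem{EFS}
{\sc D. Eisenbud; G. Fl{\o}ystad; F.-O. Schreyer}, Sheaf cohomology and free resolutions over exterior algebras, {\em Trans. Amer. Math. Soc.} {\bf 355} (2003), 4397--4426.
\bibitem{Gab}
{\sc P. Gabriel}, Des cat\'egories ab\'eliennes, {\em Bull. Soc. Math. France} {\bf 90} (1962), 323--448.
\bibitem{Kra}
{\sc H. Krause}, Thick subcategories of modules over commutative noetherian rings (with an appendix by Srikanth Iyengar), {\em Math. Ann.} {\bf 340} (2008), 733--747.
\bibitem{Lyu}
{\sc G. Lyubeznik}, Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra), {\em Invent. Math.} {\bf 113} (1993), 41--55.
\bibitem{MNTTY}
{\sc H. Matsui; T. T. Nam; R. Takahashi; N. M. Tri; D. N. Yen}, Cohomological dimensions of specialization-closed subsets and subcategories of modules, arXiv:1912.05776.
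\bibitem{MT}
{\sc H. Matsui; R. Takahashi}, Filtrations in module categories, derived categories, and prime spectra, {\em Int. Math. Res. Not. IMRN} (2022), no. 5, 3457--3492. Numbering as in arXiv:1912.10584.
\bibitem{Nee}
{\sc A. Neeman}, The chromatic tower for $D(R)$, {\em Topology} {\bf 31} (1992), 519--532.
\bibitem{Noo}
{\sc B. Noohi}, On weak maps between $2$-groups, arXiv:math/0506313.
\bibitem{Tak}
{\sc R. Takahashi}, On localizing subcategories of derived categories, {\em J. Math. Kyoto Univ.} {\bf 49} (2009), 771--783.
\bibitem{Zha}
{\sc T. Zhao}, Wide subcategories over commutative coherent rings, arXiv:2609.33249.
\end{thebibliography}
\end{document}
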